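# Wandering Domains for Non-Conformal Degree Two Maps of the Plane

Claude

*Autonomous unpublished manuscript*

## Introduction

Bielefeld, Sutherland, Tangerman and Veerman [BSTV] introduced the maps
$$f_{\alpha,c}(z)=|z|^{2\alpha-2}z^2+c,\qquad \alpha>1/2,\quad c\in\mathbb C,$$
to find out which parts of the theory of quadratic polynomials ($\alpha=1$) depend on conformality. They found saddles, invariant circles, and periodic attractors that miss the critical point; see also [BvN].

Here we take up the theorem on which the description of stable behavior for polynomials rests. By Sullivan [Su], every component of the Fatou set of a polynomial is eventually periodic. We prove that this fails in the family above. **For a dense set of large exponents $\alpha$, there is a $c$ in the connectedness locus for which $f_{\alpha,c}$ has a wandering Fatou component.** We know of no earlier example in this family.

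Wandering domains are known in more flexible settings. Nicks [N] built a quasiregular example of high degree by defining the map piecewise. Astorg, Buff, Dujardin, Peters and Raissy [ABDPR] used parabolic implosion for polynomial skew products of $\mathbb C^2$. The closest work concerns surface diffeomorphisms. Colli and Vargas [CV] and Kiriki and Soma [KS] contract a domain by passing it through an infinite chain of folds, using infinitely many perturbations. Berger and Biebler [BB] achieve this within five-parameter families, and suggest bringing in parabolic techniques to go further. We take the chain of folds, and the growth rate of its scales, from these papers. Our family has only three real parameters, so their theorems do not apply.

Two devices make up for the missing parameters. The first is the critical point. A curve passing at distance $d$ from it is folded and lands within about $d^{2\alpha}$ of the critical value. The fold then follows the critical orbit for a long time, during which the dependence on the parameter is greatly expanded. The precision needed to aim at the next fold is only a fixed power of $d$, so for large $\alpha$ one parameter can be used again at every step. The second device is a saddle-node. A passage of $n$ steps near it expands by about $n^2$, so the choice of $n$ adjusts the expansion with relative error $O(1/n)$.

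Sections 2 and 3 locate a saddle-node joined to the critical point in both time directions. Section 4 constructs the domain, and section 5 shows that it lies in a wandering component. No numerical evidence is used. The method says nothing about $\alpha$ near 1, or about a prescribed $\alpha$.

## 1: Definitions and Elementary Results

Put $r=2\alpha$ and $q(z)=|z|^{r-2}z^2$, so that $f=f_{\alpha,c}=q+c$. The parameter is $p=(c,r)$. The map $q$ is multiplicative, even, and homogeneous of degree $r$.

As in [BSTV], $K(\alpha,c)$ is the set of points with bounded orbit. The connectedness locus $\mathcal C_\alpha$ consists of those $c$ for which $0\in K(\alpha,c)$. The *Fatou set* consists of the points near which the iterates are equicontinuous in the spherical metric; it is completely invariant. A component $\Omega$ of it is *wandering* if the sets $f^n(\Omega)$ lie in pairwise different components.

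**Theorem 1.1.** *There is an $\alpha_0$ with the following property. For every open interval in $(\alpha_0,\infty)$ there are uncountably many pairs $(\alpha,c)$, with $\alpha$ in that interval and $c\in\mathcal C_\alpha$, for which $f_{\alpha,c}$ has a wandering Fatou component $\Omega\subset K(\alpha,c)$. It contains a disk $D$ with $\operatorname{diam} f^n(D)\to0$, whose orbit accumulates on the critical point.*

A *regular iterate* is the restriction of $f^n$ to a small neighborhood of a point whose iterates at times $0,\dots,n-1$ are nonzero. It is a real-analytic diffeomorphism, analytic in $p$.

A *saddle-node* is a periodic point with eigenvalues $1$ and $\mu$, where $0<|\mu|<1$, and with nonzero quadratic term on its center manifold. We write $W^s_{\rm loc}$ for its strong stable manifold, which separates an attracting side from a repelling side. We write $W^u_{\rm loc}$ for the half of the center manifold on the repelling side.

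For a saddle or saddle-node, an *unstable arc* is the image of a subarc of $W^u_{\rm loc}$ under a regular iterate. A *stable arc* is the preimage of a subarc of $W^s_{\rm loc}$ under a regular iterate.

**Definition.** A *critical loop* of a saddle or saddle-node consists of an unstable arc through $0$ and a stable arc through $c$. For nearby parameters at which the periodic point keeps its type, let $\sigma^u$ and $\sigma^s$ be the signed distances from $0$ and $c$ to the continued arcs, or any equivalent defining functions. Let $v$ be a unit vector tangent to the unstable arc at $0$. Let $\ell:\mathbb C\to\mathbb R$ be a real-linear functional of norm one that kills the tangent to the stable arc at $c$. The loop is *folding* if $|\ell(q(v))|>1/4$.

**Lemma 1.2.** *Suppose $r\ge400$ and $|\ell(q(v))|>1/4$, and let $v'$ be a vector not parallel to $v$. Then $h(\xi)=\ell(q(\xi v+v'))$ has a simple zero. It also has a nondegenerate critical point at which its sign is opposite to that of $\ell(q(v))$.*

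*Proof.* By homogeneity, evenness and an affine change of $\xi$, we may take $v'=iv$. Put $\xi=\cot\theta$ with $0<\theta<\pi$. Then
$$h=\frac{\cos(2\theta+\chi)}{\sin^r\theta},\qquad\text{where }\cos\chi=\ell(q(v)).$$
There are two simple zeros, and between them the sign is opposite to that of $\cos\chi$. At a maximum of $|h|$ between them,
$$2\tan(2\theta+\chi)=-r\cot\theta,\qquad (\log|h|)''=r-4-r(r-1)\cot^2\theta .$$
If the last expression vanished, we would have $|\cot\theta|\le1/20$ and $|\tan(2\theta+\chi)|\ge9.9$. Then $|2\theta-\pi|\le0.1$ and $|\cos(2\theta+\chi)|\le0.11$, which gives $|\cos\chi|<1/4$. ∎

Below, *smooth* means of class $C^{10}$.

**Lemma 1.3.** *Let $Z$ be a smooth local diffeomorphism with $Z(0,0)=0$ and $\partial_1Z(0,0)$ parallel to $v$. Let $\Pi$ be a $C^3$ function with $\Pi(0)=0$ and $D\Pi(0)$ a positive multiple of $\ell$. Let $j\le2$, and let $V$ run through functions with $0\ne d=V(0)\to0$ and $V(d\xi)/d\to1$ in $C^j$ on compact sets. Then*
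$$|d|^{-r}\,\Pi\big(q(Z(d\xi,V(d\xi)))\big)$$
*converges in $C^j$ on compact sets to a function $h$ as in Lemma 1.2, up to a linear change of $\xi$.*

*Proof.* The points $Z(d\xi,V(d\xi))/d$ converge to $DZ(0,0)(\xi,1)$, which describes a line parallel to $v$ and missing $0$. Now use $q(dz)=|d|^rq(z)$ and $|d|^{-r}\Pi(|d|^rw)\to D\Pi(0)w$. ∎

The convergence is uniform over compact families of data. Suppose the data are smooth in a parameter, and the hypotheses hold together with parameter derivatives, including those of $d$ and $|d|^r$. Then the same proof gives convergence of the parameter derivatives.

We use two normal form theorems; see [IY] for the versions with parameters. In both, the coordinates are jointly smooth in the point and in the parameter.

- (Sternberg [St].) Suppose an analytic family of surface diffeomorphisms has, at one parameter, a saddle whose eigenvalues $\lambda,\mu$ have $\log|\mu|/\log|\lambda|$ irrational. Then for nearby parameters the map is linear in suitable local coordinates.
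- (Takens [T].) Suppose an analytic family has a fixed saddle-node for every parameter. Then locally it takes the form $(x,y)\mapsto(g(x),b(x)y)$, with $g(x)=x+x^2+O(x^3)$.

We write $A\asymp B$ when $A/B$ lies between two positive constants.

## 2: A Saddle with a Critical Loop

**Proposition 2.1.** *There is a real-analytic curve $c=c(r)$, defined for all large $r$, along which $f$ has a fixed saddle $P$ with a folding critical loop. Moreover:*

- *The eigenvalues satisfy $\lambda/\log r\to-1$ and $|\mu|\asymp(\log r)/r$.*
- *As functions of $c$, the quantities $\sigma^s$ and $\sigma^u$ have independent differentials.*
- *The critical orbit enters $W^s_{\rm loc}(P)$ but never hits $P$.*

*Proof.* In the coordinate $\omega=z/c-1$ the map is $\omega'=\kappa\,q(1+\omega)$, where $\kappa=q(c)/c$. We use $\kappa$ as parameter in place of $c$. With $\vartheta=\arg\kappa$,
$$|\omega'|=|\kappa|\,|1+\omega|^r,\qquad \arg\omega'=\vartheta+2\arg(1+\omega).\tag{2.1}$$
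The critical point is $-1$ and the critical value is $0$.

Let $S$ be the circle $|1+\omega|=1$. A ray of argument $\varphi\in(\pi/2,3\pi/2)$ crosses $S$ transversely at the point where $\arg(1+\omega)=2\varphi-\pi$. We keep $\kappa$ in a small fixed neighborhood of $\kappa_0=e^{i\pi/5}-1\in S$, whose argument is $3\pi/5$. Limits are taken as $r\to\infty$, and limits of functions and arcs hold in $C^1$, jointly with $\kappa$.

**The saddle.** Put $\epsilon=(\log r)/r$, and write
$$\omega=\epsilon\tau e^{i\varphi},\qquad \beta=-\log|\omega|/\log r .$$
Prescribe $\varphi$ near $3\pi/5$, and prescribe the value $\beta'\in[1/2,3]$ at the image point. The first equation of (2.1) reads
$$\epsilon^{-1}\log|1+\epsilon\tau e^{i\varphi}|=-\beta'-\log|\kappa|/\log r .$$
It has a solution $\tau\to\beta'/|\cos\varphi|$. Consequently
$$\beta=1-\frac{\log(\tau\log r)}{\log r},\qquad \varphi'=\vartheta+2\epsilon(\tau\sin\varphi+o(1)).$$
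So the correspondence $(\beta',\varphi)\mapsto(\beta,\varphi')$ converges to the constant $(1,\vartheta)$, and is a contraction for large $r$. The contraction principle, applied to forward and backward sequences, gives:

- a fixed point $P$, with $\arg P-\vartheta\asymp\epsilon$;
- a stable curve $\Gamma^s$, which is a graph over $\varphi$ on which $\tau\to1/|\cos\varphi|$;
- an unstable curve $\Gamma^u$, which is a graph over $\beta\in[1/2,3]$ on which $\varphi-\vartheta$ is $O(\epsilon)$ in $C^1$.

In the coordinates $(\log|\omega|,\varphi)$, the derivative is multiplication by $\omega/(1+\omega)$ followed by $\operatorname{diag}(r,2)$. At $P$ its trace is asymptotic to $-\log r$, and its determinant is $\asymp(\log r)^2/r$. This gives the eigenvalues.

**The stable arc.** Consider an arc $|\omega|=R(\varphi,\kappa)$ with $\|\log R\|_{C^1}=O(\log r)$. By (2.1), its preimages converge to arcs of $S$. Applying this three times, starting with $\Gamma^s$, we get stable arcs $\Gamma^s_1$ near $-2$, $\Gamma^s_2$ near $\kappa_0$, and $\Gamma^s_3$ near $0$. Each maps into the preceding one.

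The critical value lies on $\Gamma^s_3$ exactly when its image $\kappa$ lies on $\Gamma^s_2$. Hence $\sigma^s=0$ defines a regular curve in the $\kappa$-plane that converges to $S$. We parametrize it by $\vartheta$. Along it, $\ell\to\pm\operatorname{Re}$.

**The unstable arc.** Let $\kappa$ be on that curve. The image of the point $\kappa$ lies on $\Gamma_1^s$, so $\log|\kappa|+r\log|1+\kappa|$ is close to $\log2$.

A point of $\Gamma^u$ of modulus $t\in[r^{-3},r^{-3/2}]$ has image
$$\omega=\kappa\big(1-rt(|\cos\vartheta|+o(1))\big).$$
Since $\operatorname{Re}(\kappa_0/(1+\kappa_0))>0$, the quantity $r\log|1+\omega|$ falls below $r\log|1+\kappa|$ by an amount $\asymp r^2t$. Thus $f(\Gamma^u)$ contains a point $\omega^*$ with
$$|\kappa|\,|1+\omega^*|^r=1,\qquad |\omega^*-\kappa|=O(1/r).$$

The curve $\Gamma^u$ is nearly radial, so near the preimage of $\omega^*$ it is uniformly transverse to the circles centered at $-1$. By (2.1), near $\omega^*$ the argument along $f(\Gamma^u)$, as a function of the modulus and $\kappa$, is $\vartheta+O(1/r)$ in $C^1$. Therefore
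$$\arg(1+\omega^*)\to2\vartheta-\pi,\qquad \arg f(\omega^*)\to5\vartheta-2\pi ,$$
together with first derivatives. The point $f(\omega^*)$ has modulus one. So it equals $-1$ for exactly one $\vartheta$ near $3\pi/5$, and this is a simple zero of $\sigma^u$ along $\{\sigma^s=0\}$.

This gives the loop and the independence. The solution is unique and nondegenerate, and local invariant manifolds of a saddle are analytic in the parameters. Hence the solution is analytic in $r$.

The same computation shows that $f^2(\Gamma^u)$ is nearly radial at $-1$. Thus $v\to\pm1$, and in the original coordinate $|\ell(q(v))|\to|\cos(3\pi/5)|>1/4$.

Finally, $|\kappa-\omega^*|=O(1/r)$, so the image of $\kappa$ has argument $\pi+O(1/r)$. The next image lies on $\Gamma^s$ and has argument $\vartheta+O(1/r)$, so it is not $P$. Neither is any later image, because $f$ is injective on $\operatorname{Re}\omega>-1$. ∎

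## 3: Saddle-Nodes

We now exchange the saddle for a saddle-node, using the exponent as a third parameter.

**Proposition 3.1.** *Let $r_0$ be large. Arbitrarily close to $(c(r_0),r_0)$ there is a smooth curve of parameters $p(t)$, defined for small $t$, along which $f$ has a periodic saddle-node $N$ with the following properties.*

- *At $t=0$, an unstable arc of $N$ crosses $W^s_{\rm loc}(N)$ transversely at a point other than $N$. When traversed away from $N$, it crosses into the repelling side.*
- *At $t=0$, the point $N$ has a critical loop. For this loop, $\sigma^u(t)\equiv0$ and $(\sigma^s)'(0)\ne0$.*
- *If $\ell$ is chosen positive on the repelling side of the stable arc, then $\ell(q(v))<-1/4$.*

The plan is to create a homoclinic tangency of $P$ without losing the critical loop, and to find $N$ near that tangency. Using the ratio of the logarithms of the eigenvalues to align two homoclinic conditions is a familiar device; see [GTS].

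*Proof.* Along the curve $c(r)$, put $\rho(r)=-r\log|\mu|/\log|\lambda|$. Both $\rho$ and $\rho/r$ are analytic and tend to infinity. After moving $r_0$ slightly, we may assume that $\rho'(r_0)\ne0$ and that $\rho(r_0)/r_0$ is irrational. We also have $r_0>400$, $\lambda<-1$ and $|\mu\lambda^3|<1$.

Take coordinates near $P$ in which $f(x,y)=(\lambda x,\mu y)$. The loop provides two maps:

- a regular iterate $Z$, taking a point $(x_1,0)$ to $0$;
- a map $\Psi(w)=f^k(c+w)$, with $\Psi(0)=(0,y_0)$ and $y_0\ne0$.

For nearby parameters we take $\sigma^s$ to be the first coordinate of $\Psi(0)$. Then $(\sigma^s,\sigma^u,r)$ are coordinates on parameter space. On the surface $\sigma^u=0$ there is a smooth function $x_1$ with $Z(x_1,0)=0$.

**Step 1: a transverse homoclinic orbit.** Work at $(c(r_0),r_0)$. The map $\Psi\circ q\circ Z$ sends a one-sided neighborhood of $x_1$ in the $x$-axis onto a graph of bounded slope that ends at $(0,y_0)$. For large $m$ of the right parity, the $m$-th iterate of this graph passes over $x_1$. There it has height $\mu^m(y_0+o(1))$ and slope $o(\mu^m)$.

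By Lemma 1.3 and the simple zero in Lemma 1.2, its next image under $\Psi\circ q\circ Z$ crosses $x=0$ transversely near $(0,y_0)$. So some regular iterate $H$ takes a point $(x_2,0)$ to a point $(0,y_2)$, with $x_2y_2\ne0$, and takes the $x$-axis to a curve transverse to $x=0$. This persists for nearby parameters.

**Step 2: a tangency.** Work on the surface $\sigma^u=0$. Write the image of the $x$-axis under $H$ as $y=\beta(x)$. Its $m$-th iterate is $y=\mu^m\beta(\lambda^{-m}x)$. By Lemmas 1.2 and 1.3, the first coordinate of $\Psi\circ q\circ Z$ on this curve has a nondegenerate critical value
$$\sigma^s+|\mu|^{mr}a_m(p),$$
where $a_m$ converges in $C^1$ to a nonvanishing function. This value vanishes on a curve $\sigma^s=A_m(r)$, along which $P$ has a quadratic homoclinic tangency.

Next write the preimage of $x=0$ under $H$ as $x=\beta^*(y)$. The $n$-th iterate of $\Psi(0)=(\sigma^s,y)$ lies on it exactly when $\sigma^s=\lambda^{-n}\beta^*(\mu^ny)$. This defines a curve $\sigma^s=A^*_n(r)$, along which $P$ has a new critical loop. For large $n$ its stable arc is $C^1$-close to the old one, so it is folding.

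The functions $A_m$ and $A_n^*$ are exponentially small in $C^1$. Hence, with $\lambda$ evaluated on the curve $c(r)$,
$$\log|A^*_n(r)|-\log|A_m(r)|=(m\rho(r)-n)\log|\lambda|+O(1)\quad\text{in }C^1 .$$
Choose $n$ within distance $2$ of $m\rho(r_0)$, with parity such that $A_m$ and $A_n^*$ have the same sign. Since $\rho'(r_0)\ne0$, for large $m$ the two curves cross transversely at a parameter $p_1$ with $r=r_0+O(1/m)$.

From now on $\sigma^s$ refers to the new loop. If $\nu$ is the splitting function of the tangency, then $(\nu,\sigma^s,\sigma^u)$ are coordinates near $p_1$.

**Step 3: the saddle-node.** The regular iterate along the tangency has the form
$$T(x_3+\xi,y)=\big(\nu+a\xi^2+O(|\xi|^3+|y|),\ y_3+O(|\xi|+|y|)\big),$$
with $ax_3\ne0$. Also $y_3\ne0$, since it is close to $y_0$. For even $j$, let $F=f^j\circ T$. Following [PT, §3.4], put
$$X=a\lambda^j\xi,\qquad Y=\lambda^{3j}y,\qquad M=a\lambda^j(\lambda^j\nu-x_3).$$
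Then $F$ becomes
$$X'=M+X^2+O\big(\lambda^{-j}(|X|^3+|Y|)\big),\qquad Y'=(\mu\lambda^3)^j\big(y_3+O(|\xi|+|y|)\big).$$
On compact sets this converges to $(M+X^2,0)$ in $C^3$, jointly with the parameters $(M,\sigma^s,\sigma^u)$.

So for large $j$ there is an analytic surface $\Sigma$ of parameters, with $M$ near $1/4$, on which $F$ has a saddle-node $N$ near $(X,Y)=(1/2,0)$. The surface is $C^1$-close to $\nu=0$. Thus $(\sigma^s,\sigma^u)$ are coordinates on it, and we work near their common zero.

Fix a small $\delta$, independent of $j$, and consider the region $X\ge1/4$, $|\xi|\le\delta$, $|Y|\le1$. There
$$\partial X'/\partial X=2X(1+O(\delta))+o(1),$$
and the other three partial derivatives tend to zero uniformly as $j\to\infty$. This has two consequences.

First, the strong stable manifold of $N$ is a nearly vertical graph over $|Y|\le1$. It crosses $Y=0$, which lies in the unstable manifold of $P$, transversely. The crossing point is not $N$, because $Y(N)\ne0$. Since $F$ is injective, its iterates are not $N$ either.

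Second, $F$ maps graphs over $X$ of slope at most one to such graphs. The only fixed point in the region is $N$. Hence the iterates of $W^u_{\rm loc}(N)$ form such a graph, extending to the right until $|\xi|=\delta$. In the coordinates $(x,y)$, as $j\to\infty$, this graph converges in $C^1$ to a one-sided neighborhood of $x_3$ in the $x$-axis.

At $p_1$, that neighborhood contains a transverse homoclinic point of $P$. Indeed, $T$ maps it to an arc ending on $x=0$, and suitable iterates of this arc cross $x=\beta^*(y)$ transversely. Therefore, for large $j$, an unstable arc of $N$ crosses $W^s_{\rm loc}(P)$ transversely. Fix such a $j$.

**Step 4: transferring the loop.** By Step 3, the point $N$ has an unstable arc $y=\beta_1(x)$, defined near $x=0$, and a stable arc $x=\beta_2(y)$, defined near $y=0$. Their forward and backward iterates are
$$y=\mu^i\beta_1(\lambda^{-i}x)\qquad\text{and}\qquad x=\lambda^{-i}\beta_2(\mu^iy).$$
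These converge to the two axes in $C^1$, jointly with $p\in\Sigma$.

Substitute these arcs for the axes in the critical loop of $P$. The resulting functions $\sigma^s_N,\sigma^u_N$ are $C^1$-close to $\sigma^s,\sigma^u$ on $\Sigma$, so they have a nondegenerate common zero. At that zero $N$ has a folding critical loop. Let $p(t)$ parametrize the curve $\sigma^u_N=0$ through it.

The forward iterates also cross $x=\beta_2(y)$ transversely near $y=0$. This gives the homoclinic crossing, at a point other than $N$. Since $\lambda<0$, changing the parity of $i$ in the forward iterates reverses the direction of that crossing. Changing it in the backward iterates reverses the side of the stable arc that is repelling. So both signs can be chosen as required. ∎

## 4: Constructing the Domain

**Theorem 4.1.** *Let $p(t)$ be a curve with the properties in Proposition 3.1, and suppose $r\ge400$ along it. Then the conclusions of Theorem 1.1 hold at $p(t)$ for uncountably many $t$ in every neighborhood of $0$.*

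We first reduce the passages near $N$ to one-dimensional maps. We then choose their lengths so that each fold is sent onto the next one. The proof is completed in section 5.

Let $F$ be an iterate fixing $N$. By Takens' theorem we may assume that, on a box $B=[-\delta,\delta]\times[-1,1]$,
$$F(x,y)=(g(x),b(x)y),\qquad 0<|b|<1,$$
with $g(x)>x$ and $g'(x)>1$ for $0<x\le\delta$. All maps depend on $t$, which we usually suppress. Write $F^n(x,y)=(g^n(x),\Lambda_n(x)y)$.

Proposition 3.1 provides the following, with $0<u_0,u_1<\delta$:

- A regular iterate $H=(H_1,H_2)$. At $t=0$ it satisfies $H(u_1,0)=(0,y_1)$, where $0<|y_1|<1$, and $\partial_xH_1(u_1,0)>0$.
- A regular iterate $Z$ with $Z(u_0(t),0)=0$ for all $t$.
- A map $\Psi(w)=f^k(c+w)$. At $t=0$ it satisfies $\Psi(0)=(0,y_0)$, where $|y_0|<1$.

The letters $C$ and $\eta<1$ denote positive constants that may change from line to line.

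**Lemma 4.2.** *Let $u$ range over a compact set $I\subset(0,\delta)$, and put $x_n=g^{-n}(u)$. Then*
$$x_n=\frac1n+O\Big(\frac{\log n}{n^2}\Big),\qquad \partial_ux_n\asymp n^{-2},\qquad \partial_tx_n=O\Big(\frac{\log n}{n^2}\Big).$$
*The function $\log\partial_ux_n$ has bounded derivatives in $u$ and $t$, and changes by $O(1/n)$ when $n$ increases by one. On $g^{-n}(I)$, the derivatives in $(x,t)$ of orders one to five of $g^n$ and of $\log|\Lambda_n|$ are $O(n^C)$. Finally, $\log|\Lambda_n|=n\log|b(0)|+O(\log n)$.*

*Proof.* The first estimate follows from $1/x_{n+1}=1/x_n+1+O(x_n)$. Next,
$$\log\partial_ux_n=-\sum_{j\le n}\log g'(x_j)=-2\log n+O(1).$$
Since $\partial_tg=O(x^3)$, the chain rule gives
$$|\partial_tx_n|\le C\sum_{j\le n}j^{-3}(j/n)^2 .$$
The derivatives of $\log g'(x_j)$ in $u$ and $t$ are therefore summable in $j$. All partial products of $g'$ along the orbit are $O(n^2)$, so induction on the order bounds the higher derivatives by powers of $n$. The last assertion follows from $\Lambda_n(x_n)=\prod_{j\le n}b(x_j)$. ∎

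**Lemma 4.3.** *There are an integer $n_0$, an interval $\Delta=[0,\delta']$, and a $C^3$ function $\pi(x,y,t)$ on $B$ with the following properties. We have $\partial_x\pi>0$, $\pi(x,0)=x$ and $\pi(0,y)=0$. For $s$ near $\Delta$, define $U(s)$ near $u_1$ by $\pi(H(U(s),0))=s$, and put*
$$\gamma(s)=H(U(s),0),\qquad \phi_n=g^{-n}\circ U,\qquad G_n=H\circ F^n .$$
*Then for $n\ge n_0$ and $s\in\Delta$, the map $G_n$ sends the curve $\{\pi=\phi_n(s)\}$ into $\{\pi=s\}$, within distance $C\eta^n$ of $\gamma(s)$.*

*Proof.* Choose a short interval $I$ around $u_1$ with $g(I)\cap I=\emptyset$, on which $\partial_xH_1>0$ and which $H$ maps into the interior of $B$. Let $\varrho$ be a cutoff function supported in $I$ and equal to one on a smaller interval $I'$ around $u_1$. The strips $g^{-n}(I)\times[-1,1]$ are pairwise disjoint.

Consider a line field on $B$ spanned by $(\psi,1)$, with $\psi$ small. Its pullback under $H$ is spanned by $(\tilde\psi,1)$. Its pullback under $G_n$, on the $n$-th strip, is spanned by $(\psi_n,1)$. Here
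$$\tilde\psi=\frac{(\psi\circ H)\,\partial_yH_2-\partial_yH_1}{\partial_xH_1-(\psi\circ H)\,\partial_xH_2},\qquad
\psi_n=\frac{\Lambda_n\cdot(\tilde\psi\circ F^n)}{(g^n)'-y\Lambda_n'\cdot(\tilde\psi\circ F^n)} .$$
Let $\psi$ lie in a small $C^4$ ball of functions of $(x,y,t)$. By Lemma 4.2, $\|\psi_n\|_{C^4}\le C\eta^n$, and $\psi\mapsto\psi_n$ has Lipschitz constant at most $C\eta^n$ in $C^0$. For large $n_0$, the operator
$$\psi\longmapsto\sum_{n\ge n_0}(\varrho\circ g^n)\,\psi_n$$
therefore preserves the ball and contracts in $C^0$. Its fixed point is of class $C^3$.

Let $\pi$ be constant on the integral curves of this line field, with $\pi(x,0)=x$. It is $C^1$-close to $x$ when $n_0$ is large. Choose $\delta'$ so that $U(\Delta)$ lies in the interior of $I'$ for small $t$.

The integral curve through $(\phi_n(s),0)$ deviates from the vertical by at most $C\eta^n$, which is much less than $n^{-2}$. So it stays in $g^{-n}(I')\times[-1,1]$, where $G_n$ preserves the line field. Finally, $G_n(\phi_n(s),0)=\gamma(s)$. ∎

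By Lemma 4.2, there is an $n_*\ge n_0$ such that for $n\ge n_*$ the map $\phi_n$ sends $\Delta$ into itself, with $0<\phi_n\le2/n$ and $0<\phi_n'\le1/2$. Moreover, $n_*$ can be chosen so that every composition $\Phi_k$ of $k$ such maps satisfies
$$|\partial_s\log\Phi_k'|\le C,\qquad |\partial_t\log\Phi_k'|\le Ck,\qquad |\partial_t\Phi_k|\le\tfrac12 .\tag{4.1}$$

Since $(\sigma^s)'(0)\ne0$, we can reparametrize so that $\pi(\Psi(0))=t$. Put
$$\Pi(w)=\pi(\Psi(w))-t,\qquad \Theta_m=\Pi\circ q\circ Z\circ F^m .$$
Thus a point that spends $m$ steps near $N$ and then passes near the critical point comes back to $B$ with $\pi=t+\Theta_m$.

**Lemma 4.4.** *For large $m$ and small $t$, the function $\Theta_m\circ\gamma$ has a critical point $s\asymp1/m$ with positive critical value $\asymp d^{\,r}$. Here $d>0$ satisfies $\log d=m\log|b(0)|+O(\log m)$. On the ball of radius $d^2$ around $(\gamma(s),t)$ we have $|Z\circ F^m|\asymp d$. On that ball, the first and second derivatives of $\Theta_m$, in the point and in $t$, are at most $m^Cd^{\,r-2}$.*

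*Proof.* The curve $\gamma$ is a graph $y=\beta(x)$ with $\beta(0)\ne0$. So over $x=u_0+\xi$ the curve $F^m(\gamma)$ has height
$$V(\xi)=(\Lambda_m\beta)\big(g^{-m}(u_0+\xi)\big).$$
Put $d=|V(0)|$. By Lemma 4.2, $d$ has the stated size, and the derivatives of $\log|V|$ are $O(m^C)$. Lemmas 1.2 and 1.3 now give the critical point. Its value is positive because $\ell(q(v))<0$.

The derivatives of $Z\circ F^m$ are $O(m^C)$, so $|Z\circ F^m|\asymp d$ on the ball. There, the derivatives of $q$ in $(z,r)$ of order at most two are $O(d^{\,r-2})$. Since $\Pi(0)=0$ for all $t$, the last estimate follows. ∎

**The choice of parameter.** Fix $a\in[5/4,3/2]$ and a large number $M$. For $k\ge1$ put
$$m_k=\lceil Ma^k\rceil,\qquad \varepsilon_k=|b(0)|^{m_k}.$$
Here $b$, and the exponent $r$ in the estimates below, are evaluated at $t=0$. From now on, $o(1)$ tends to zero as $M\to\infty$, uniformly in $k$, in $a$, and in $|t|\le1/M$. Then
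$$\varepsilon_{k+1}=\varepsilon_k^{a+o(1)},\qquad m_k^C=\varepsilon_k^{o(1)},$$
and Lemma 4.4 holds for $m=m_k$ with $d=\varepsilon_k^{1+o(1)}$.

We define integers $n_k$ and parameters $t_k$ inductively, and write $\Phi_k=\phi_{n_1}\circ\dots\circ\phi_{n_k}$. Start with $\Phi_0=\mathrm{id}$, $L_0=1$ and $t_{-1}=t_0=0$. Let $s_k$ and $h_k$ be the critical point and value of Lemma 4.4 for $m=m_k$ and $t=t_{k-2}$. Put
$$L_k=s_{k+1}/h_k=\varepsilon_k^{-r+o(1)} .$$
Both $s_{k+1}$ and $L_k$ are known once $t_{k-1}$ is known.

**Lemma 4.5.** *For large $M$, one can choose $n_k\ge\varepsilon_k^{-39}$ and $t_k$ so that $|t_k-t_{k-1}|\le4/n_k$, and so that $\Phi_k(0)=t_k$ at the parameter $t_k$. Moreover, whenever $|t-t_{k-1}|\le8\varepsilon_k^{39}$,*
$$\Phi_k(s_{k+1})-\Phi_k(0)=h_k\big(1+O(\varepsilon_k^{38})\big),\qquad \Phi_k'\asymp1/L_k\ \text{ on }\Delta .\tag{4.2}$$
*The constants do not depend on $k$ or $M$.*

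*Proof.* Suppose this has been done up to $k-1$. At the parameter $t_{k-1}$, consider
$$E(n)=\int_0^{s_{k+1}}\Phi_{k-1}'(\phi_n(s))\,\phi_n'(s)\,ds .$$
By Lemma 4.2, (4.1) and the inductive hypothesis,
$$E(n)\asymp\frac{s_{k+1}}{L_{k-1}n^2},\qquad \frac{E(n+1)}{E(n)}=1+O(1/n).$$
Since $r\ge400$ and $a\ge5/4$,
$$L_k/L_{k-1}\ge\varepsilon_k^{-r(1-1/a)+o(1)}\ge\varepsilon_k^{-80+o(1)} .$$
In particular, $E(n_*)>h_k$. Let $n_k$ be the first $n\ge n_*$ with $E(n)\le h_k$. Then
$$E(n_k)=h_k(1+O(1/n_k)),\qquad n_k^2\asymp L_k/L_{k-1},$$
and so $n_k\ge\varepsilon_k^{-39}$.

This proves the first part of (4.2) at $t_{k-1}$. By (4.1), it extends to the stated range of $t$. The second part follows from the first by bounded distortion, so its constants do not accumulate with $k$.

Finally, $t\mapsto\Phi_k(0)$ has Lipschitz constant $1/2$, and it moves $t_{k-1}$ by at most $\phi_{n_k}(0)\le2/n_k$. Let $t_k$ be its fixed point. All the $t_k$ lie in $|t|\le1/M$. ∎

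From now on the parameter is $t_*=\lim t_k$. It satisfies
$$|t_*-t_{k-1}|\le8\varepsilon_k^{39},\qquad |t_*-t_{k-2}|\le\varepsilon_k^{25}.$$
By (4.1), $\Phi_k(0)\to t_*$, so $t_*$ lies in all the nested intervals $\Phi_k(\Delta)$. By Lemma 4.3, the critical orbit follows $G_{n_1},G_{n_2},\dots$ forever, and is therefore bounded.

Since $t_*\in\Phi_{k+1}(\Delta)$, we have $|t_*-\Phi_k(0)|\le C/(n_{k+1}L_k)$. Together with (4.2) and $h_k\le1/L_k$, this gives
$$|\Phi_k(s_{k+1})-t_*-h_k|\le C\varepsilon_k^{38}/L_k .\tag{4.3}$$

Define nonempty open sets
$$D_k=\big\{\zeta\in B:\ |\pi(\zeta)-s_k|<\varepsilon_k^5,\ \ |\zeta-\gamma(\pi(\zeta))|<\varepsilon_k^{10}\big\}.$$

**Proposition 4.6.** *For large $M$ and every $k\ge1$, the iterate*
$$G_{n_k}\circ\dots\circ G_{n_1}\circ\Psi\circ q\circ Z\circ F^{m_k}$$
*of $f$ maps $D_k$ into $D_{k+1}$.*

*Proof.* Let $\zeta\in D_k$. We compare $\Theta_{m_k}(\zeta)$ at $t_*$ with the critical value $h_k$ at $t_{k-2}$. There are three errors:

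- a quadratic one along $\gamma$;
- a linear one from the distance to $\gamma$;
- a linear one from the change of parameter.

By Lemma 4.4,
$$|\Theta_{m_k}(\zeta)-h_k|\le\varepsilon_k^{r-2+o(1)}\big(\varepsilon_k^{10}+\varepsilon_k^{10}+\varepsilon_k^{25}\big)=\varepsilon_k^{8+o(1)}/L_k .$$
The point $\zeta'=\Psi(q(Z(F^{m_k}\zeta)))$ has $\pi(\zeta')=t_*+\Theta_{m_k}(\zeta)$. By (4.2) and (4.3), we get $\pi(\zeta')=\Phi_k(s')$ for some $s'\in\Delta$ with
$$|s'-s_{k+1}|\le\varepsilon_k^{8+o(1)}<\varepsilon_{k+1}^5 .$$
The last inequality holds because $5a\le7.5$.

Now apply Lemma 4.3 $k$ times. The image of $\zeta'$ has $\pi=s'$, and its distance from $\gamma(s')$ is at most $C\eta^{n_k}<\varepsilon_{k+1}^{10}$. ∎

## 5: The Fatou Components Are Distinct

Let $D$ be a disk in $D_1$. Its orbit is bounded and accumulates on $0$. We call the iterate in Proposition 4.6 the *$k$-th passage*.

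**Lemma 5.1.** *We have $\operatorname{diam}f^n(D)\to0$. In particular, $D$ lies in the Fatou set.*

*Proof.* Consider the $k$-th passage. During $Z\circ F^{m_k}$, the images of $D_k$ have diameter at most $m_k^C\varepsilon_k^5$, and they end within $\varepsilon_k^{1+o(1)}$ of $0$. So for each fixed $j$, their further images up to the end of $G_{n_j}$ shrink to the critical orbit as $k\to\infty$.

For $j\le i\le k$, consider the image at the end of $G_{n_i}$. On it $\pi$ varies by at most $2\varepsilon_{k+1}^5$, and it lies within $C\eta^{n_i}$ of $\gamma$. Its diameter is therefore small when $j$ and $k$ are large. Since $H$ is a diffeomorphism, the same holds just before $H$ is applied.

It remains to treat the intermediate steps of $F^{n_i}$ for $i>j$. The horizontal width increases, so it is bounded by its final value. The vertical width is contracted by a definite factor at each step, up to an error proportional to the horizontal width. So it also stays small. The iterates of $f$ within $F$, $H$, $Z$ and $\Psi$ have bounded Lipschitz constants. ∎

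Since $f$ is not holomorphic, it takes a separate argument to show that the iterates of $D$ lie in different components.

**Proposition 5.2.** *The Fatou component $\Omega$ containing $D$ is wandering and is contained in $K(\alpha,c)$.*

*Proof.* Let $(w_i)_{i\in\mathbb Z}$ be the homoclinic orbit of $f$ through $w_0=(U(0),0)$, with its past along the unstable manifold of $N$. Say that a sequence of times $\tau_k\to\infty$ *marks* a point $z$ if:

- $f^{\tau_k+i}(z)\to w_i$ for every $i\in\mathbb Z$;
- $H(f^{\tau_k}(z))$ lies in $\{x>0\}$ for large $k$.

Let $z_0\in D$. Let $\tau_k$ be the time in the $k$-th passage at which the $n_{k-1}$ steps of $F$ in $G_{n_{k-1}}$ end. The following image under $H$ lies within $C\eta^{n_{k-1}}$ of $\gamma$, and has $0<\pi\le2/n_k$. Hence $(\tau_k)$ marks $z_0$.

We claim that the set of points marked by a given sequence is open and closed in the Fatou set. Every point of the Fatou set has a connected neighborhood $\mathcal V$, inside the Fatou set, all of whose iterates have spherical diameter less than a given small $\epsilon_0$. It suffices to show that if one point of $\mathcal V$ is marked, then all are.

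The segment $x=0$ in $B$ misses the Fatou set. Indeed, its points converge to $N$ under $F$, while points just to its right leave $B$. For large $k$, the connected set $H(f^{\tau_k}(\mathcal V))$ is close to $\gamma(0)$, lies in the Fatou set, and meets $\{x>0\}$. Hence it is contained in $\{x>0\}$.

Let $z\in\mathcal V$, and let $(w_i')$ be a subsequential limit of the sequences $(f^{\tau_k+i}(z))_i$. This is a full orbit that stays within $\epsilon_0$ of $(w_i)$.

- Its past under $F$ from time $0$ stays in $B$, so $w_0'$ lies on $y=0$.
- The forward orbit of $H(w_0')$ under $F$ stays in $B$ and starts in $\{x\ge0\}$, so $H(w_0')$ lies on $x=0$.

By transversality, $w_0'=w_0$. Since $F$ is injective on $B$, it follows that $w_i'=w_i$ for all $i$. This proves the claim.

Every point of $\Omega$ is thus marked, so it does not escape to infinity. Suppose $f^l(z_0)$ and $f^{l+j}(z_0)$, with $j>0$, were in the same component. The sequence $(\tau_k-l)$ marks the first point, so it would mark the second. This gives $w_{i+j}=w_i$ for all $i$, which is impossible for a homoclinic orbit. ∎

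*Proof of Theorem 4.1.* For large $M$ and each $a\in[5/4,3/2]$, we have found a parameter $t_*$ with $|t_*|\le1/M$ that has all the required properties.

At a given parameter the intervals $\phi_n(\Delta)$ are pairwise disjoint, so $t_*$ determines the sequence $(n_k)$. Since $\log n_k\asymp Ma^k$, that sequence determines $a$. Different values of $a$ therefore give different parameters. ∎

*Proof of Theorem 1.1.* Apply Proposition 3.1 with $r_0/2$ in the given interval, and then Theorem 4.1. ∎

## 6: Remarks on Smaller Exponents

A large exponent is used in two ways. Sections 2 and 3 use it to locate the saddle-node, and we have not estimated the resulting $\alpha_0$. Section 4 uses it to make the adjustment error $1/n_k$ smaller than the size of $D_{k+1}$. The constant 400 is far from optimal, but the argument does not reach exponents near $r=2$. We do not know whether the family has wandering domains with arbitrarily small dilatation.

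All three real parameters are needed in the proof. One keeps $N$ a saddle-node, one keeps $0$ on its unstable manifold, and one selects the itinerary $(n_k)$. It remains open whether every large $\alpha$ admits a wandering domain. Integer values of $\alpha$ would be of particular interest, since $f_{\alpha,c}$ is then a polynomial map of $\mathbb R^2$.

## References

[ABDPR] M. Astorg, X. Buff, R. Dujardin, H. Peters, J. Raissy: A two-dimensional polynomial mapping with a wandering Fatou component. *Ann. of Math.* **184** (2016), 263–313.

[BB] P. Berger, S. Biebler: Emergence of wandering stable components. *J. Amer. Math. Soc.* **36** (2023), 397–482.

[BSTV] B. Bielefeld, S. Sutherland, F. Tangerman, J. J. P. Veerman: Dynamics of certain nonconformal degree-two maps of the plane. *Experiment. Math.* **2** (1993), 281–300.

[BvN] H. Bruin, M. van Noort: Nonconformal perturbations of $z\mapsto z^2+c$: the 1:3 resonance. *Nonlinearity* **17** (2004), 765–789.

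[CV] E. Colli, E. Vargas: Non-trivial wandering domains and homoclinic bifurcations. *Ergodic Theory Dynam. Systems* **21** (2001), 1657–1681.

[GTS] S. Gonchenko, D. Turaev, L. Shilnikov: Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps. *Nonlinearity* **20** (2007), 241–275.

[IY] Yu. Ilyashenko, S. Yakovenko: Finitely-smooth normal forms of local families of diffeomorphisms and vector fields. *Russian Math. Surveys* **46**:1 (1991), 1–43.

[KS] S. Kiriki, T. Soma: Takens' last problem and existence of non-trivial wandering domains. *Adv. Math.* **306** (2017), 524–588.

[N] D. Nicks: Wandering domains in quasiregular dynamics. *Proc. Amer. Math. Soc.* **141** (2013), 1385–1392.

[PT] J. Palis, F. Takens: *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*. Cambridge University Press, 1993.

[St] S. Sternberg: On the structure of local homeomorphisms of Euclidean $n$-space, II. *Amer. J. Math.* **80** (1958), 623–631.

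[Su] D. Sullivan: Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou–Julia problem on wandering domains. *Ann. of Math.* **122** (1985), 401–418.

[T] F. Takens: Partially hyperbolic fixed points. *Topology* **10** (1971), 133–147.
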